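\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\inv}{inv}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

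\begin{document}
\title{Elliptic surfaces with a section of order two\\ and fibres where the rank does not jump}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X\to\PP^1$ be a non-isotrivial elliptic surface over $\Q$ that has a section of order two and whose singular fibres lie over rational points. We show that if $X$ satisfies the Tate conjecture, then infinitely many fibres have no rational points other than those coming from sections. In particular, this holds unconditionally for every rational or K3 surface of this kind, and for surfaces of arbitrarily large geometric genus. The Brauer group of $X$ may contain elements of any $2$-power order.
\end{abstract}

\section{Introduction}

Let $E$ be an elliptic curve over $\Q(T)$ with non-constant $j$-invariant and rank $r$. In 1952, N\'eron proved that the specialization map $E(\Q(T))\to E_t(\Q)$ is injective for infinitely many rational numbers $t$, and Silverman \cite{Sil83} later showed that it is injective for all but finitely many. Much less is known in the opposite direction. Silverman \cite{Sil85} conjectured that $E_t(\Q)$ has rank $r$ or $r+1$ for almost all $t$, but for a general $E$ it is not known that there is even one fibre of rank $r$. See Graber, Harris, Mazur, and Starr \cite{GHMS} for related questions.

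Caro and Pasten \cite{CP} found a surface with infinitely many fibres of rank $r$, assuming that there are infinitely many Mersenne primes. The first unconditional example is due to Zywina \cite{Zyw25}, who went on to treat particular families of each rank $r\leq4$ over every number field \cite{Zyw26}. These proofs choose $t$ so that the bad primes of $E_t$ are under control, and then verify that a first descent is sharp. The Brauer group of the surface is an obstacle to doing this in general. Its non-constant classes give torsors under $E$ whose specializations are soluble at all primes outside a fixed finite set, however $t$ is chosen.

We remove this obstacle whenever there is a point of order two and the singular fibres are rational. Let $X\to\PP^1$ be the minimal elliptic surface attached to $E$. By the \emph{Tate conjecture for $X$} we mean the assertion that $H^2(X_{\overline\Q},\Q_2(1))^{G_\Q}$ is spanned by divisor classes.

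\begin{theorem}\label{thm:main}
Let $E/\Q(T)$ be a non-isotrivial elliptic curve with a rational point of order $2$, such that every singular fibre of $X$ lies over a point of $\PP^1(\Q)$. Suppose that the Tate conjecture holds for $X$. Then there are infinitely many $t\in\Q$ for which
\[E(\Q(T))\longrightarrow E_t(\Q)\]
is an isomorphism and $\Sha(E_t)[2^\infty]$ is finite. These $t$ are dense in $\prod_{v\in S}\PP^1(\Q_v)$ for every finite set $S$ of places.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $E/\Q(T)$ be a non-isotrivial elliptic curve with a rational point of order $2$, such that every singular fibre of $X$ lies over a point of $\PP^1(\Q)$. The conclusion of Theorem~\ref{thm:main} holds unconditionally
\begin{enumerate}
\item[(a)] for $E$ itself, if $X$ is geometrically rational or a K3 surface;
\item[(b)] for the quadratic twist of $E$ by $d$, for all but finitely many $d\in\Q^\times/\Q^{\times2}$.
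\end{enumerate}
\end{corollary}

For example, (a) applies to each of the K3 surfaces $d(T-\alpha)(T-\beta)y^2=x(x-1)(x-T)$, with $d\in\Q^\times$ and $\alpha\neq\beta$ in $\Q\smallsetminus\{0,1\}$. The hypotheses of the corollary are preserved on twisting by any product of linear polynomials, so (b) includes surfaces of arbitrarily large geometric genus. We prove nothing about surfaces with irrational singular fibres or without a section of order two.

Descent in pencils at prime values of the factors of the discriminant was developed by Colliot-Th\'el\`ene, Skorobogatov, and Swinnerton-Dyer \cite{CSS}, under Schinzel's hypothesis and a condition that restricts the $2$-primary Brauer group. Harpaz, Skorobogatov, and Wittenberg \cite{HSW} observed that the theorem of Green, Tao, and Ziegler can replace Schinzel's hypothesis when the singular fibres are rational. Koymans and Pagano \cite{KP} and Alp\"oge, Bhargava, Ho, and Shnidman \cite{ABHS} combined descent with linear patterns of primes to control ranks in twist families. The idea of varying the Cassels--Tate pairing by means of a Frobenius element appears, for $2$-Selmer groups of quadratic twists, in work of Smith \cite{Smith}, Harpaz \cite{Harpaz}, and Morgan \cite{Morgan}. Our analytic input is the Chebotarev version of the Green--Tao--Ziegler theorem proved by Frei, K\"onig, and Tinkov\'a \cite{FKT}.

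\medskip

Let us sketch the argument. Let $B\subset\PP^1(\Q)$ be the set of points below singular fibres, and take $t=x/z$ such that each $x-cz$, for $c\in B$, is a fixed integer times a prime. We make no attempt to keep the $2$-Selmer group of $E_t$ small. Instead, we arrange that every $2$-torsion class in $\Sel_{2^\infty}(E_t)$ is the specialization of a class in $H^1(\PP^1\smallsetminus B,E[2^\infty])$. If such a class is infinitely divisible in the Selmer group, we halve it \emph{in the family} for as long as we can. Under the Tate conjecture, only classes coming from sections can be halved forever.

The number of halvings depends on the Brauer group, and we never need to know it. With suitable auxiliary primes, the process can stop only at a class that is ramified at one of those primes. We then show that the Cassels--Tate pairing of two classes defined on the whole family, of any order, is governed by the Frobenius elements of the primes dividing the $x-cz$. Multiplying one of these elements by a commutator changes the pairing by an alternating form in exactly this ramification. A suitable choice leaves room for at most one divisible class beyond the sections, and parity removes it.

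\medskip

In Section~\ref{sec:family}, we set up the cohomology of the family. In Section~\ref{sec:selmer}, we choose the auxiliary primes and bound the Selmer corank of a fibre in terms of ramification. In Section~\ref{sec:CT}, we compute the Cassels--Tate pairing along the family. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are deduced in Section~\ref{sec:final}.

\section{The cohomology of the family}\label{sec:family}

Let $E$ be as in Theorem~\ref{thm:main}. After a change of coordinate we have $B\subset\Z$. Put $U=\PP^1_\Q\smallsetminus B$, $\Pi=\pi_1(U)$, and $\overline\Pi=\pi_1(U_{\overline\Q})$. For $c\in B$, let $D_c$ be the absolute Galois group of $\Q(\!(T-c)\!)$, with a fixed map to $\Pi$, and let $I_c\simeq\widehat\Z(1)$ be its inertia subgroup. A compatible system of roots of $T-c$ gives a splitting $D_c=I_c\rtimes G_\Q$. In particular, $\Pi$ is generated by $\overline\Pi$ and the image of any one $D_c$.

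Let $W=E[2^\infty]$. As $E$ is not isotrivial, $\overline\Pi$ acts on $W$ through an open subgroup of $\mathrm{SL}_2(\Z_2)$. Hence the group $W_0=W^{\overline\Pi}$ is finite.

\subsection{The choice of an isogenous curve}

Fix a pole $a\in B$ of the $j$-invariant. Over $\Q(\!(T-a)\!)$, the curve $E$ is the twist of a Tate curve by a character $\eta$ with $\eta^2=1$. Let $M\subset W$ be the \emph{toric subgroup}, corresponding to $\mu_{2^\infty}$. It is stable under $D_a$, and $W/M\simeq(\Q_2/\Z_2)(\eta)$. Isogenies carry toric subgroups onto toric subgroups.

\begin{lemma}\label{lem:isogeny}
After replacing $E$ by an isogenous curve, the generator $P$ of $M[2]$ is rational, and the following hold. Let $\phi\colon E\to E'=E/\langle P\rangle$, let $P'$ generate the kernel of the dual isogeny $\hat\phi$, and define $W',W'_0,M'$ for $E'$ as for $E$.
\begin{enumerate}
\item[(a)] There is a point $b\in B$, $b\neq a$, such that $I_b$ moves both points of $E'[2]\smallsetminus\langle P'\rangle$.
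\item[(b)] We have $W_0\cap M=\langle P\rangle$ and $W_0'\cap M'=0$.
\item[(c)] If $e\in W_0$ and $2e\in M$, then $e\in E(\Q(T))[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subgroup of $M$ that is stable under $\overline\Pi$ is stable under $\Pi$. If $M[2]$ is not stable, we divide $E$ by its rational point of order $2$. The new $M[2]$ is the kernel of the dual isogeny, so it is stable. There is now a largest $n\geq1$ such that $M[2^n]$ is $\overline\Pi$-stable, and we divide by $M[2^{n-1}]$. Then $M[2]$ is stable, while $M[4]$ and $M'[2]=\phi(M[4])$ are not $\overline\Pi$-stable. This gives (b).

The group $\overline\Pi$ thus acts on $E'[2]$ through the group of order $2$ fixing $P'$. Since $\overline\Pi$ is generated by conjugates of inertia groups, some $I_b$ acts non-trivially. We have $b\ne a$, as $I_a$ preserves $M'[2]\neq\langle P'\rangle$. This gives (a).

In (c) we have $2e\in\langle P\rangle$ by (b). If $2e=P$, then $\phi(e)$ would be a $\overline\Pi$-fixed point of $E'[2]\smallsetminus\langle P'\rangle$, contrary to (a). So $e\in E[2]$. If $e\notin\langle P\rangle$, then $\overline\Pi$ fixes $E[2]$. In that case the Legendre invariant of $E$ is a non-constant element of $\overline\Q(T)$, so it takes each of the values $0,1,\infty$. Each point of order $2$ is therefore toric at some $c\in B$. It is then fixed by $D_c$, and so by $\Pi$.
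\end{proof}

We work with this curve $E$ until the last step of the proof of Theorem~\ref{thm:main}.

\subsection{Classes defined on the whole family}

Let $S_0$ be a finite set of places containing $2,3,\infty$ and the primes dividing differences of elements of $B$. For a finite set $S\supset S_0$, write $\Z_S$ for the ring of $S$-integers, $G_S=\pi_1(\Spec\Z_S)$, and $\cU_S=\PP^1_{\Z_S}\smallsetminus B$. We take $S_0$ large enough that $E$ extends to an elliptic curve over $\cU_{S_0}$, and put
\[\cH_S=H^1(\cU_S,W),\qquad \cH'_S=H^1(\cU_S,W').\]
These are subgroups of $H^1(\Pi,W)$ and $H^1(\Pi,W')$. We write $w(t)$ for the specialization of a class $w$ at $t$. If $h$ is a unit and $e$ is a rational $2$-torsion point, then $h\otimes e$ denotes the image of the Kummer class of $h$ under the map sending $-1\in\mu_2$ to $e$.

\begin{lemma}\label{lem:global}
The group $\cH_S$ is the sum of $E(\Q(T))\otimes\Q_2/\Z_2$ and a finite group. If $S_0$ is large enough, then for all $S\supset S_0$,
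\begin{equation}\label{eq:decomp}
\cH_S=\cH_{S_0}+H^1(G_S,W_0),\qquad \cH'_S=\cH'_{S_0}+H^1(G_S,W'_0).
\end{equation}
\end{lemma}

\begin{proof}
The sheaves $E[2^n]$ are tamely ramified along $B$, so their direct images on $\Spec\Z_S$ are locally constant and commute with base change \cite[XIII]{SGA1}. The Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:leray}
0\to H^1(G_S,W_0)\to\cH_S\to H^1(U_{\overline\Q},W)^{G_\Q}\to H^2(\Z_S,W_0),
\end{equation}
whose outer terms are finite. As $S$ grows, the images of $\cH_S$ form an increasing family of subgroups of finite index, which must stabilize. The same holds for $E'$, and \eqref{eq:decomp} follows.

Let $V=V_2E$, and let $j$ be the inclusion of $U$ in $\PP^1$. By \eqref{eq:leray}, $\cH_S$ is cofinitely generated, of corank $\dim H^1(U_{\overline\Q},V)^{G_\Q}$. The quotient of $H^1(U_{\overline\Q},V)$ by $H^1(\PP^1_{\overline\Q},j_*V)$ embeds in $\bigoplus_cV_{I_c}(-1)$. Each summand is zero or a quadratic twist of $\Q_2(-1)$, so this quotient has no invariants. The space $H^1(\PP^1_{\overline\Q},j_*V)$ depends only on the isogeny class of $E$. It is the orthogonal complement in $H^2(X_{\overline\Q},\Q_2(1))$ of the zero section and the components of fibres. By the Tate conjecture and the Shioda--Tate formula, its invariants have dimension $r$. So $\cH_S$ has the same corank as its divisible subgroup $E(\Q(T))\otimes\Q_2/\Z_2$.
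\end{proof}

We fix $S_0$ as in Lemma~\ref{lem:global}. Say that a prime $p\notin S_0$ is \emph{transverse at $c$} for $t$ if $v_p(t-c)=1$. After enlarging $S_0$, we may assume that at any such prime $E_t$ has the Kodaira type of $X$ at $c$, and that in the multiplicative case the splitting is decided by a fixed $S_0$-unit. By Rohrlich's formulas \cite{Roh}, the local root number of $E_t$ at $p$ is then
\begin{equation}\label{eq:root}
\epsilon_c\cdot\Bigl(\frac{d_c}{p}\Bigr),
\end{equation}
where $\epsilon_c=\pm1$ and $d_c\in\Z_{S_0}^\times$ depend only on $c$.

\subsection{Primes near a singular fibre}

By Abhyankar's lemma \cite[XIII, \S5]{SGA1}, the fundamental group of $\Spec\Z_S(\!(T-c)\!)$ is the quotient
\[D_{c,S}=\Bigl(\prod_{\ell\in S,\ \ell<\infty}\Z_\ell(1)\Bigr)\rtimes G_S\]
of $D_c$. If $p\notin S$ and $v_p(t-c)>0$, then evaluation at $t$ is a ring homomorphism $\Z_S(\!(T-c)\!)\to\Q_p$. So the map $G_{\Q_p}\to\pi_1(\cU_S)$ given by $t$ factors, up to conjugation, through $D_{c,S}$. If $p$ is transverse at $c$, then the inertia group at $p$ maps onto $\prod\Z_\ell(1)$.

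Let $\Phi_c$ be the quotient of $W^{I_c}$ by its maximal divisible subgroup. It is a finite $G_{S_0}$-module. Call $w\in\cH_S$ \emph{unramified at $c$} if it vanishes on $I_c$. In that case its restriction to $D_{c,S}$ comes from $H^1(G_S,W^{I_c})$, and we write $w_c$ for its image in $H^1(G_S,\Phi_c)$.

\begin{lemma}\label{lem:local}
Let $p\notin S$ be transverse at $c$, with Frobenius element $\sigma$. The group of unramified classes in $H^1(\Q_p,E_t[2^\infty])$ is isomorphic to $\Phi_c/(\sigma-1)\Phi_c$. For $w\in\cH_S$, the class $w(t)$ is unramified at $p$ if and only if $w$ is unramified at $c$, and it then corresponds to $w_c(\sigma)$.
\end{lemma}

\begin{proof}
By inflation--restriction, the group of unramified classes is $W^{I_c}/(\sigma-1)W^{I_c}$. The kernel of $\sigma-1$ on $W^{I_c}$ is the finite group $E_t(\Q_p)[2^\infty]$, so $\sigma-1$ is surjective on the maximal divisible subgroup. The remaining claims follow from the surjectivity on inertia.
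\end{proof}

We will also use the monodromy pairing on $\Phi_c$. For $y,y'\in W^{I_c}$ killed by $m$, choose $\tilde y\in W$ with $m\tilde y=y$. With $e_m$ the Weil pairing, set
\[\langle y,y'\rangle_c=\bigl(\tau\mapsto e_m((\tau-1)\tilde y,y')\bigr)\in\Hom(I_c,\mu_{2^\infty})=\Q_2/\Z_2.\]
This is independent of $m$ and $\tilde y$, bilinear, and $G_\Q$-invariant. As $W^{I_c}$ is torsion, it factors through $\Phi_c\times\Phi_c$. If $2\tilde P=P$, then Lemma~\ref{lem:isogeny}(a) gives $\tau\in I_b$ with $(\tau-1)\tilde P\notin\langle P\rangle$. Therefore
\begin{equation}\label{eq:PP}
\langle P,P\rangle_b=\tfrac12.
\end{equation}
In particular, $P$ is nonzero in $\Phi_b$.

\section{Selmer groups of the fibres}\label{sec:selmer}

We write $\Sel(E_t)\subset H^1(\Q,E_t[2^\infty])$ for the $2^\infty$-Selmer group. Recall that its elements are locally trivial at every odd prime. For $c\in B$, put $\ell_c=x-cz$.

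\subsection{Auxiliary primes}

For each $v\in S_0$, fix an arbitrary nonzero pair $(x_v,z_v)\in\Q_v^2$ with $x_v/z_v\notin B$, integral and primitive if $v$ is finite. The character $\eta$ is given by the square root of $d$ or of $d(T-a)$, for some $d\in\Z_{S_0}^\times$. Put $k=\Q(\sqrt d)$. We now choose distinct primes $q\notin S_0$ of four types. For each we choose $t_q\in\Z_q$ and $z_q\in\Z_q^\times$, and set $x_q=t_qz_q$.

\begin{enumerate}
\item[(1)] Choose a finite Galois extension of $\Q$ in which all elements of $\Z_{S_0}^\times$ are squares, and over which the action on $\Phi_b$ and all classes in the finite group $H^1(G_{S_0},\Phi_b)$ become trivial. Let $q_0$ split completely in it. Take $t_{q_0}=b+q_0$, and let $z_{q_0}$ be a nonsquare. Put $S_1=S_0\cup\{q_0\}$.
\item[(2)] For each $c\in B$ and each $h\in\Z_{S_1}^\times/\Z_{S_1}^{\times2}$ other than $1$ and $q_0$, choose $q$ with $(\frac{q_0}q)=1$ and $(\frac hq)=-1$. Take $t_q=c+q$ and $z_q=1$. Let $S_2$ be the union of $S_1$ and these primes.
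\item[(3)] Let $\Lambda$ be the Galois group of the maximal abelian pro-$2$ extension of $k$ unramified outside $S_2$. It is a finitely generated $\Z_2$-module. Let $\Lambda_0$ be the subgroup of index $2$ fixing $\sqrt{q_0}$. Choose finitely many $q$, split completely in $k(\sqrt{q_0})$, such that the Frobenius elements of the primes of $k$ above them generate $\Lambda_0$. Take $t_q=a+q^8$, and let $(a-b)z_q$ be a square.
\item[(4)] Choose either one or two more primes $q$ split completely in $k(\sqrt{q_0})$. Take $t_q=a+q^8$, and let $(a-b)z_q$ be a nonsquare.
\end{enumerate}

All these choices are possible by Chebotarev's theorem. Let $S$ be the union of $S_0$ and the chosen primes. For each finite $v\in S$, fix a neighbourhood of $(x_v,z_v)$ consisting of primitive pairs, on which each $\ell_c$ is constant modulo $\Z_v^{\times8}$. We ask the same of $z$ when $v\notin S_0$. We also ask that the local root number of $E_{x/z}$ at $v$ be constant, which is possible by \cite{Hel}. At $\infty$, fix an open convex cone around $(x_\infty,z_\infty)$ on which no $\ell_c$ vanishes. Let $m_c$ be the integer supported on $S$ that has the same sign as $\ell_c$ on this cone, and the same valuations as $\ell_c$ on these neighbourhoods.

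We call $t=x/z$ \emph{admissible} if $(x,z)\in\Z^2$ lies in the cone and in all these neighbourhoods, and
\[\ell_c(x,z)=m_c\pi_c\qquad(c\in B)\]
for distinct primes $\pi_c\notin S$. Then $\pi_c$ is transverse at $c$, and $t\in\cU_S(\Z_\Sigma)$, where $\Sigma=S\cup\{\pi_c:c\in B\}$.

By construction and quadratic reciprocity, $-1$ and all primes of $S\smallsetminus\{q_0\}$ are squares modulo $q_0$. Hence $\pi_c$ is $z$ times a square modulo $q_0$, and so
\begin{equation}\label{eq:nonres}
\Bigl(\frac{q_0}{\pi_c}\Bigr)=-1\qquad\text{for all }c\in B.
\end{equation}

\begin{lemma}\label{lem:parity}
The number of primes of type $(4)$ can be chosen so that $\corank\Sel(E_t)\equiv r\pmod2$ for every admissible $t$.
\end{lemma}

\begin{proof}
The square class of $\pi_c$ at each place of $S_0$ does not depend on $t$. By \eqref{eq:root}, neither does the global root number of $E_t$. Adding a second prime $q$ of type (4) multiplies $m_a$ by the square $q^8$, so it does not alter the factors \eqref{eq:root}. It contributes a new factor $-1$, since $E_t$ has split multiplicative reduction at $q$. So one of the two choices gives root number $(-1)^r$, and we apply Monsky's $2$-parity theorem \cite{Mon}.
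\end{proof}

We make this choice from now on.

\subsection{Halving classes in the family}

Let $\cN\subset\Q^\times/\Q^{\times2}$ be the subgroup generated by the primes of $S\smallsetminus S_1$. For $1\neq n\in\cN$, the class $n\otimes P\in H^1(G_S,W_0)$ is ramified outside $S_1$. By \eqref{eq:leray}, the sum $\cH_{S_1}+\cN\otimes P$ is therefore direct. We write $w\mapsto n(w)$ for its projection onto $\cN$.

In the rest of this section $t=x/z$ is admissible, and $\ell_c$ stands for the integer $\ell_c(x,z)$.

\begin{lemma}\label{lem:shape}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item[(a)] If $w\in\cH_S$ and $w(t)+i(\ell_a\otimes P)\in\Sel(E_t)$, then $i=0$ and $w\in\cH_{S_1}\oplus(\cN\otimes P)$.
\item[(b)] If $w\in\cH'_S$ and $w(t)+i(\ell_b\otimes P')\in\Sel(E'_t)$, then $i=0$ and $w\in\cH'_{S_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We identify $W/M$ with $W'/M'$ by $\phi$, and begin with both cases together. Restrict $w$ to $D_a$ and project it to $W/M$. Over $k(\!((T-a)^{1/2})\!)$ the character $\eta$ is trivial, so we obtain a homomorphism to $\Q_2/\Z_2$. Its restriction to inertia is $G_k$-invariant, so has order at most $\#\mu_{2^\infty}(k)\leq4$. Over $k(\!((T-a)^{1/8})\!)$ it therefore becomes a character
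\[\chi_w\colon G_k\to\Q_2/\Z_2.\]
Write $w=f+\omega$ as in \eqref{eq:decomp}, with $f$ defined over $\cU_{S_0}$ and $\omega$ a class of $G_S$. Then $\chi_w=\chi_f+\chi_\omega$, where $\chi_f$ is unramified outside $S_0$, and $\chi_\omega$ is the reduction of $\omega|_{G_k}$ modulo the toric subgroup.

Let $q$ be of type (3) or (4). Then $t-a$ is the eighth power of a uniformizer of $\Q_q$. So for each embedding $k\to\Q_q$, the image of $w(t)$ in $H^1(\Q_q,W/M)$ is the restriction of $\chi_w$ to the corresponding decomposition group. In case (a) this restriction is zero, since $P\in M$. In case (b) it is $i$ times the quadratic character of $\ell_b$, since $P'\notin M'$. Here $\ell_b\equiv(a-b)z$ is a unit, which is a square for type (3) and a nonsquare for type (4).

In both cases, then, $\chi_w$ factors through $\Lambda$ and vanishes on $\Lambda_0$. So $\chi_w$ is zero or the character of $k(\sqrt{q_0})/k$. In particular it is trivial at the primes of type (4), which forces $i=0$ in case (b).

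For $q\in S\smallsetminus S_0$, the restriction of $\omega$ to an inertia group at $q$ is a homomorphism to $W_0$ or $W_0'$. It agrees with $\chi_w$ modulo the toric subgroup. In case (b), Lemma~\ref{lem:isogeny}(b) shows that it vanishes for $q\neq q_0$, and so $w\in\cH'_{S_1}$. In case (a), Lemma~\ref{lem:isogeny}(b),(c) show that it takes values in $\langle P\rangle$ for $q\neq q_0$, and in $E(\Q(T))[2]$ for $q=q_0$. Hence
\[w=f_0+q_0\otimes e+n\otimes P,\qquad f_0\in\cH_{S_0},\quad e\in E(\Q(T))[2],\quad n\in\cN.\]

It remains to show that $i=0$ in case (a). In $\Q_{q_0}$, the number $n$ is a square, and $q_0$ has the square class of $(t-b)/(t-a)$. So $w(t)$ agrees at $q_0$ with $f_1(t)$, where
\[f_1=f_0+\frac{T-b}{T-a}\otimes e\in\cH_{S_0}.\]
Now $\ell_a$ is a nonsquare unit at $q_0$, and $f_1(t)=i(\ell_a\otimes P)$ there. We apply Lemma~\ref{lem:local} with the set $S_0$ and the prime $q_0$, which is transverse at $b$. By the choice of $q_0$, the left side corresponds to $0\in\Phi_b$ and the right side to $iP$. So $i=0$ by \eqref{eq:PP}.
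\end{proof}

\begin{lemma}\label{lem:halve}
Let $y\in\Sel(E_t)$ and $w\in\cH_{S_1}$ satisfy $2y=w(t)$. Then there exists $w_1\in\cH_S$ with $w_1(t)=y$ and $2w_1=w$.
\end{lemma}

\begin{proof}
The obstruction to lifting $w$ along $\hat\phi\colon W'\to W$ is a class $\alpha\in H^2(\cU_{S_1},\mu_2)$. Since $\cU_{S_1}$ is regular with trivial Picard group, this group embeds in $\Br(U)$. As $w(t)=\hat\phi(\phi y)$, we have $\alpha(t)=0$.

Let $h_c\in\Z_{S_1}^\times/\Z_{S_1}^{\times2}$ be the residue of $\alpha$ at $c\in B$. If $p\notin S_1$ is transverse at $c$, then $\inv_p\alpha(t)=0$ exactly when $h_c$ is a square modulo $p$; see \cite[\S2.4]{Harari}. The primes of type (2) thus show that $h_c\in\{1,q_0\}$, and \eqref{eq:nonres} shows that $h_c=1$. Hence $\alpha$ lies in $\Br(\PP^1_\Q)=\Br(\Q)$, and $\alpha=\alpha(t)=0$.

So $w=\hat\phi w'$ for some $w'\in\cH'_S$. The class $\phi y-w'(t)\in H^1(G_\Sigma,E'_t[2^\infty])$ is killed by $\hat\phi$, so it equals $h\otimes P'$ for some $h\in\Z_\Sigma^\times$. The group $\Z_\Sigma^\times$ is generated by $\ell_b$, the $S$-units, and the ratios $(t-c)/(t-b)$. Adding to $w'$ a class $u\otimes P'$, with $u$ a unit on $\cU_S$, we may therefore assume that
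\[\phi y=w'(t)+i(\ell_b\otimes P').\]
By Lemma~\ref{lem:shape}(b), we have $i=0$ and $w'\in\cH'_{S_1}$.

We may now repeat the argument with $w'$, $\phi$, $P$, $\ell_a$ in place of $w$, $\hat\phi$, $P'$, $\ell_b$, using Lemma~\ref{lem:shape}(a). It gives $w_1\in\cH_S$ with $\phi w_1=w'$ and $w_1(t)=y$.
\end{proof}

\subsection{A bound for the corank}

Let $\Delta_t$ be the group of $w\in\cH_S$ such that $w(t)$ lies in the maximal divisible subgroup $\Sel(E_t)_{\rm div}$. By Lemma~\ref{lem:shape}(a), the map $n$ is defined on $\Delta_t$.

\begin{proposition}\label{prop:bound}
For admissible $t$, we have $\corank\Sel(E_t)\leq r+\dim_{\F_2}n(\Delta_t)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:halve} with $w=0$ shows that $\Delta_t[2]$ surjects onto $\Sel(E_t)_{\rm div}[2]$. The same lemma shows that the kernel $\Delta_t\cap\cH_{S_1}$ of $n$ on $\Delta_t$ is $2\Delta_t$. By Lemma~\ref{lem:global}, $\Delta_t$ is cofinitely generated of corank at most $r$. Hence
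\[\corank\Sel(E_t)\leq\dim\Delta_t[2]=\corank\Delta_t+\dim\Delta_t/2\Delta_t\leq r+\dim n(\Delta_t).\qedhere\]
\end{proof}

\section{The Cassels--Tate pairing along the family}\label{sec:CT}

By Lemma~\ref{lem:global}, we may fix a finite subgroup $\cA\subset\cH_S$ with
\begin{equation}\label{eq:A}
\cH_S=\cA+E(\Q(T))\otimes\Q_2/\Z_2.
\end{equation}
Let $\cA^{\rm ur}$ be the subgroup of classes in $\cA$ that are unramified at every $c\in B$. For admissible $t$, put
\[\cA_t=\{w\in\cA:w(t)\in\Sel(E_t)\}.\]
By Lemma~\ref{lem:local}, $\cA_t\subset\cA^{\rm ur}$. Let $C_t$ be the pullback to $\cA_t$ of the Cassels--Tate pairing. It is alternating, and its radical contains $\cA\cap\Delta_t$.

For fixed $w$ and $v$, the Selmer condition on $w(t)$ at $v$ asks that the fibre at $t$ of a smooth proper $U$-scheme have a $\Q_v$-point. It is therefore an open and closed condition on $t\in U(\Q_v)$.

\begin{proposition}\label{prop:CT}
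There are a finite set $S_3\supset S$, a finite Galois extension $L/\Q$ unramified outside $S_3$ and splitting every $\Phi_c$, and cocycles $w_c\colon\Gal(L/\Q)\to\Phi_c$ representing the classes $w_c$ for $w\in\cA^{\rm ur}$, with the following property. For $w,w'\in\cA^{\rm ur}$ there are functions $\gamma_c\colon\Gal(L/\Q)\to\Q_2/\Z_2$ satisfying
\begin{equation}\label{eq:gamma}
\gamma_c(g)+\gamma_c(h)-\gamma_c(gh)=\langle w_c(g),g\,w'_c(h)\rangle_c,
\end{equation}
such that, whenever $t$ is admissible, no $\pi_c$ lies in $S_3$, and $w,w'\in\cA_t$, we have
\begin{equation}\label{eq:CT}
C_t(w,w')=\sum_{v\in S_3}\lambda_v(t)\pm\sum_{c\in B}\bigl(\gamma_c(\sigma_c)-\langle y_c,w'_c(\sigma_c)\rangle_c\bigr).
\end{equation}
Here $\sigma_c$ is any Frobenius element at $\pi_c$, and $y_c\in\Phi_c$ is any solution of $(\sigma_c-1)y_c=w_c(\sigma_c)$. The sign depends only on conventions. The function $\lambda_v$ is locally constant on the set of $t\in U(\Q_v)$ where $w(t)$ and $w'(t)$ satisfy the Selmer condition at $v$.
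\end{proposition}

\begin{proof}
Write $\mu=\mu_{2^\infty}$, additively. Choose a power $m$ of $2$ such that each class in $\cA^{\rm ur}$ is represented by a cocycle $\Pi\to E[m]$ whose class vanishes in every $H^1(I_c,E[m])$. Fix such cocycles, and let $\beta,\beta'$ be those of $w,w'$. Choose a cochain $\beta_1\colon\Pi\to E[m^2]$ with $m\beta_1=\beta$. Then $d\beta_1$ has values in $E[m]$, and the Weil pairing gives a $3$-cocycle $d\beta_1\cup\beta'$ with values in $\mu$.

We claim that $H^3(\Pi,\mu)=0$. The group $\overline\Pi$ is free profinite, and $H^1(\overline\Pi,\mu)\simeq(\Q_2/\Z_2)^{\#B-1}$ has trivial Galois action. So it suffices to note that $H^3(\Q,\mu)=H^3(\R,\mu)=0$, and that $H^2(\Q,\Q_2/\Z_2)=0$ by a theorem of Tate \cite[\S6]{Serre77}. We may thus choose a cochain $\varepsilon$ on $\Pi$ with $d\varepsilon=d\beta_1\cup\beta'$.

Let $t\in U(\Q_v)$ be such that $w(t)$ and $w'(t)$ satisfy the Selmer condition, and pull these cochains back to $G_{\Q_v}$. Then $\beta=dy$ for some $y\in E_t(\overline\Q_v)$. Choose $\tilde y$ with $m\tilde y=y$, and put
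\begin{equation}\label{eq:theta}
\theta=(\beta_1-d\tilde y)\cup\beta'-\varepsilon,\qquad\lambda_v(t)=\inv_v\theta.
\end{equation}
The number $\lambda_v(t)$ does not depend on $y$ or $\tilde y$, and $C_t(w,w')=\sum_v\lambda_v(t)$. This is the definition of the Cassels--Tate pairing by the Weil pairing \cite[\S12.2]{PS}. Viewing our cochains as \v Cech cochains for a finite Galois \'etale cover of $U$, we see that $\lambda_v(t)$ is unchanged when the map $G_{\Q_v}\to\Pi$ is conjugated.

The point $my\in E_t(\Q_v)$ extends to an analytic section near $t$. All terms of \eqref{eq:theta} are then described by finite \'etale covers of a $v$-adic neighbourhood of $t$. By Krasner's lemma these are constant on a smaller neighbourhood, so $\lambda_v$ is locally constant.

\medskip

Next we put the cochains in a normal form on $D_c$. For $u\in E[m]$, $m\tilde u=u$, and a $1$-cochain $\kappa$ with values in $E[m]$, consider the three substitutions
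\begin{gather*}
(\beta,\beta_1,\tilde y)\mapsto(\beta+du,\ \beta_1+d\tilde u,\ \tilde y+\tilde u),\\
(\beta',\varepsilon)\mapsto(\beta'+du,\ \varepsilon+d\beta_1\cup u),\qquad
(\beta_1,\varepsilon)\mapsto(\beta_1+\kappa,\ \varepsilon+\kappa\cup\beta').
\end{gather*}
Each preserves the relation $d\varepsilon=d\beta_1\cup\beta'$ and changes $\theta$ by at most a coboundary. So on $D_c$ we may assume that $\beta$ and $\beta'$ are inflated from cocycles $G_\Q\to E[m]^{I_c}$, and that $\beta_1(g)$ depends only on the image $\bar g$ of $g$ in $G_\Q$. We fix the inflated cocycle once for each $w$, and let $w_c$ be its image in $\Phi_c$.

Using the splitting of $D_c$, write $g=\xi(g)\bar g$ with $\xi(g)\in I_c$. Then $\xi\colon D_c\to\widehat\Z(1)$ is the Kummer cocycle of $T-c$. We have
\[d\beta_1(g,h)=d\beta_1(\bar g,\bar h)+(\xi(g)-1)\,\bar g\beta_1(h).\]
By the definition and invariance of the monodromy pairing, it follows that
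\[d\varepsilon=d\varepsilon_0+\xi\cup\langle w_c\cup w'_c\rangle_c,\qquad\text{where }\varepsilon_0(g,h)=\varepsilon(\bar g,\bar h).\]
By Tate's theorem there is a cochain $\gamma_c$ on $G_\Q$ satisfying \eqref{eq:gamma}. Then $\varepsilon-\varepsilon_0+\xi\cup\gamma_c$ is a cocycle on $D_c$ that vanishes on the subgroup $G_\Q$. Since
\[H^2(D_c,\mu)=H^2(G_\Q,\mu)\oplus\bigl(\xi\cup H^1(G_\Q,\Q_2/\Z_2)\bigr),\]
we may add a character to $\gamma_c$ so that, on $D_c$,
\begin{equation}\label{eq:normal}
\varepsilon=\varepsilon_0-\xi\cup\gamma_c+(\text{a coboundary}).
\end{equation}

We have made finitely many choices of continuous cochains. Choose $L$ so that all the $w_c$, all the $\gamma_c$, and the actions on the $\Phi_c$ factor through $\Gal(L/\Q)$. Choose $S_3$ so that $L$ is unramified outside $S_3$, and so that all our cochains on $\Pi$ and $D_c$ factor through $\pi_1(\cU_{S_3})$ and $D_{c,S_3}$.

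\medskip

Let $t$ be as in the statement. If $p\notin S_3$ is not one of the $\pi_c$, we may take $y$ and $\tilde y$ in $E_t[2^\infty]$. Then $\theta$ is inflated from $\Gal(\Q_p^{\rm ur}/\Q_p)=\widehat\Z$. Since $H^2(\widehat\Z,\mu)=0$, we get $\lambda_p(t)=0$.

Finally let $p=\pi_c$, and compute in $D_{c,S_3}$. Since $w(t)$ is trivial at $p$, we have $\beta=dy$ on $G_{\Q_p}$ with $y\in W^{I_c}$. As above, $d\tilde y(g)=d\tilde y(\bar g)+(\xi(g)-1)\bar g\tilde y$. Together with \eqref{eq:normal}, this shows that $\theta$ is cohomologous to $\theta_0+\xi\cup\psi$, where $\theta_0$ is inflated from $\widehat\Z$ and
\[\psi(h)=\gamma_c(h)-\langle y,w'_c(h)\rangle_c.\]
By \eqref{eq:gamma}, $\psi$ is an unramified character of $G_{\Q_p}$. So $\theta_0$ is a cocycle, and is trivial. As $v_p(t-c)=1$, we obtain $\lambda_p(t)=\pm\psi(\sigma_c)$. The image of $y$ in $\Phi_c$ differs from $y_c$ by an element fixed by $\sigma_c$, and such an element is orthogonal to $w'_c(\sigma_c)\in(\sigma_c-1)\Phi_c$. This proves \eqref{eq:CT}.
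\end{proof}

Let $\Gamma$ be the kernel of $G_\Q\to G_{S_1}$. For $g\in\Gamma$, define $\nu_g\colon\cN\to\F_2$ by $g(\sqrt n)=(-1)^{\nu_g(n)}\sqrt n$. Every linear form on $\cN$ arises in this way, because $\Q(\sqrt n)$ is ramified outside $S_1$ for each $n\neq1$ in $\cN$.

\begin{lemma}\label{lem:commutator}
Let $g,h\in\Gamma$ and $\zeta=(hg)^{-1}gh$. Then $\zeta$ acts trivially on $\Phi_b$, and $w_b(\sigma\zeta)=w_b(\sigma)$ for all $\sigma\in G_\Q$ and $w\in\cA^{\rm ur}$. If $w,w'\in\cA^{\rm ur}$ lie in $\cH_{S_1}\oplus(\cN\otimes P)$, with $n=n(w)$ and $n'=n(w')$, then
\[\gamma_b(\sigma\zeta)-\gamma_b(\sigma)=\tfrac12\bigl(\nu_g(n)\nu_h(n')+\nu_h(n)\nu_g(n')\bigr).\]
\end{lemma}

\begin{proof}
The group $\Gamma$ acts trivially on $\Phi_b$. So $w_b$ restricts to a homomorphism on $\Gamma$, which kills the commutator $\zeta$. This proves the first assertion, and \eqref{eq:gamma} then gives $\gamma_b(\sigma\zeta)=\gamma_b(\sigma)+\gamma_b(\zeta)$. Taking $\sigma=hg$ and using \eqref{eq:gamma} again, we find
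\[\gamma_b(\zeta)=\gamma_b(gh)-\gamma_b(hg)=\langle w_b(h),w'_b(g)\rangle_b-\langle w_b(g),w'_b(h)\rangle_b.\]
The class $w-n\otimes P$ lies in $\cH_{S_1}$ and is unramified at $b$, so its image in $H^1(G_\Q,\Phi_b)$ vanishes on $\Gamma$. Hence $w_b(g)=\nu_g(n)P$, and similarly for the other three terms. Now apply \eqref{eq:PP}.
\end{proof}

\section{Proof of the main theorem (Theorem~\ref{thm:main})}\label{sec:final}

To produce admissible $t$, we use the following consequence of the asymptotic formula of Frei, K\"onig, and Tinkov\'a. The hypothesis on $u_0$ ensures that all local factors in their formula are positive. We write $\chi_{\rm cyc}\colon G_\Q\to\widehat\Z^\times$ for the cyclotomic character.

\begin{theorem}[{\cite[Theorem 1.4]{FKT}}]\label{thm:FKT}
Let $\psi_1,\dots,\psi_s\colon\Z^2\to\Z$ be affine-linear forms whose linear parts are pairwise independent and positive on a nonempty open convex cone $\Omega\subset\R^2$. Let $\sigma_1,\dots,\sigma_s\in G_\Q$, and suppose that there exists $u_0\in\widehat\Z^2$ with $\psi_i(u_0)=\chi_{\rm cyc}(\sigma_i)$ for all $i$. Let $L/\Q$ be a finite Galois extension. Then for large $H$ there are $\gg H^2/(\log H)^s$ points $u\in\Omega\cap\Z^2$ with $|u|\leq H$ such that each $\psi_i(u)$ is a prime whose Frobenius class in $\Gal(L/\Q)$ contains the image of $\sigma_i$.
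\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(x_0,z_0)\in\widehat\Z^2$ have components $(x_p,z_p)$ for $p\in S$ and $(1,0)$ for $p\notin S$. Each $\ell_c(x_0,z_0)/m_c$ lies in $\widehat\Z^\times$. Call a tuple $\boldsymbol\sigma=(\sigma_c)_{c\in B}$ of elements of $G_\Q$ \emph{compatible} if
\[\chi_{\rm cyc}(\sigma_c)=\ell_c(x_0,z_0)/m_c\qquad\text{for all }c\in B.\]
Compatible tuples exist, and they remain compatible when $\sigma_b$ is multiplied by a commutator.

Take $S_3$ and $L$ from Proposition~\ref{prop:CT}. We restrict $(x,z)$ to a narrow cone around $(x_\infty,z_\infty)$, and to the class of $(x_0,z_0)$ modulo a high power of each prime in $S_3$. We may thereby assume that, for all $v\in S_3$ and all classes in $\cA$, the Selmer conditions at $v$ and the functions $\lambda_v$ are constant. For compatible $\boldsymbol\sigma$, let $\mathcal T(\boldsymbol\sigma)$ be the set of admissible $t$, so restricted, for which each $\pi_c$ lies outside $S_3$ and has the Frobenius class of $\sigma_c$ in $L$.

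We apply Theorem~\ref{thm:FKT} to the forms $\ell_c/m_c$ on this congruence class. After discarding the $O(H)$ pairs for which two of the primes coincide or one lies in $S_3$, we obtain
\begin{equation}\label{eq:count}
\#\{t\in\mathcal T(\boldsymbol\sigma)\text{ of height at most }H\}\gg H^2/(\log H)^{\#B}.
\end{equation}
By Lemma~\ref{lem:local} and Proposition~\ref{prop:CT}, the group $\cA_t$ and the pairing $C_t$ are the same for all $t\in\mathcal T(\boldsymbol\sigma)$. Choose $\boldsymbol\sigma$ so that the radical $R$ of this pairing has the least possible order.

We claim that $\dim n(R)\leq1$. Otherwise, there are $w_1,w_2\in R$ with $n(w_1),n(w_2)$ independent. Choose $g,h\in\Gamma$ such that $\nu_g\circ n$ takes the values $1,0$ on $w_1,w_2$, and $\nu_h\circ n$ takes the values $0,1$. Replace $\sigma_b$ by $\sigma_b\zeta$, with $\zeta$ as in Lemma~\ref{lem:commutator}. By that lemma, Lemma~\ref{lem:local}, and \eqref{eq:CT}, the group $\cA_t$ is unchanged, while the pairing becomes
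\[C_t(w,w')+\tfrac12\bigl(\nu_g(n(w))\,\nu_h(n(w'))+\nu_h(n(w))\,\nu_g(n(w'))\bigr).\]
Let $w$ be in the new radical. Pairing it with $w_1$ and $w_2$ gives $\nu_h(n(w))=\nu_g(n(w))=0$, and it follows that $w\in R$. So the new radical is a subgroup of $R$ that omits $w_1$. This contradicts the choice of $\boldsymbol\sigma$, and proves the claim.

Now let $t\in\mathcal T(\boldsymbol\sigma)$. The divisible group $E(\Q(T))\otimes\Q_2/\Z_2$ lies in $\Delta_t$ and is killed by $n$. By \eqref{eq:A}, we get $n(\Delta_t)=n(\cA\cap\Delta_t)\subset n(R)$. Proposition~\ref{prop:bound} then gives $\corank\Sel(E_t)\leq r+1$, and Lemma~\ref{lem:parity} improves this to
\[\corank\Sel(E_t)\leq r.\]
By Silverman's specialization theorem, for all but finitely many $t\in\mathcal T(\boldsymbol\sigma)$ the group $E_t(\Q)$ has rank exactly $r$ and $\Sha(E_t)[2^\infty]$ is finite. Both properties are invariant under isogeny, so we may now return to the curve $E$ originally given.

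It remains to prove surjectivity. The curves $E_t$ have a bounded number of bad primes. Lang's height conjecture is known for such curves \cite[Theorem VIII.9.10]{AEC}, so every non-torsion point of $E_t(\Q)$ has canonical height $\gg h(t)$, where $h$ is the logarithmic height. The specializations of fixed generators of $E(\Q(T))$ have canonical height $O(h(t))$ by \cite{Sil83}. By Minkowski's theorem and Mazur's bound on torsion, the index of the image of $E(\Q(T))$ in $E_t(\Q)$ is therefore at most a constant $N$.

Outside a thin set of $t$, specialization is bijective on torsion, and $E(\Q(T))/p\to E_t(\Q)/p$ is injective for every prime $p\leq N$; see \cite[\S11.1]{SerreMW}. For such $t$ the cokernel of specialization has no $p$-torsion for $p\leq N$, so it vanishes. A thin subset of $\PP^1(\Q)$ has only $O(H)$ points of height at most $H$ \cite[\S9.7]{SerreMW}. By \eqref{eq:count}, specialization is an isomorphism for infinitely many $t\in\mathcal T(\boldsymbol\sigma)$.

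Finally, $S_0$ may be taken to contain any given finite set of places. The pairs $(x_v,z_v)$ for $v\in S_0$ were arbitrary, and their neighbourhoods may be as small as we like. This gives the density statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The Tate conjecture is trivial for geometrically rational surfaces, and is known for K3 surfaces over number fields \cite{Andre}. This gives (a). Twisting $E$ by $d$ twists the finite-dimensional representation $H^1(\PP^1_{\overline\Q},j_*V)$ by the character of $\Q(\sqrt d)$. For all but finitely many $d$, the result has no nonzero invariants. All Tate classes on the twisted surface are then spanned by the zero section and the components of fibres, so Theorem~\ref{thm:main} applies. This gives (b).
\end{proof}

\end{document}
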